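\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FL}{\mathcal{L}}
\newcommand{\FR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\numberwithin{equation}{section}

\title{Cubic complexity and convergence of Rauzy graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact polynomial threshold for convergence of Rauzy graphs.
If the complexity $p$ of a subshift or of an infinite word satisfies
$p(n)=O(n^3)$, then $p(n+1)/p(n)\to 1$. For every function
$\varphi\to\infty$ this fails for some minimal uniquely ergodic subshift of
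complexity at most $n^3\varphi(n)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Complexity functions of words and subshifts have been studied in symbolic
dynamics since the work of M.~Morse and G.~A.~Hedlund~\cite{MH}. They also
appear in ring theory as Hilbert functions of monomial algebras. This paper
determines how slowly a complexity function has to grow in order to exclude
sudden jumps.

Let $A$ be a finite alphabet. A \emph{subshift} is a non-empty closed
shift-invariant set $\X\subset A^{\Z}$. Its \emph{complexity} $p(n)$ is the
number of words of length $n$ that occur in elements of $\X$. Complexity of a
one-sided infinite word is defined in the same way. The \emph{Rauzy graph}
$\Gamma_n$ has these $p(n)$ words as vertices. Every occurring word of length
$n+1$ gives an arrow from its prefix to its suffix of length $n$. Thus
$p(n+1)/p(n)$ is the average out-degree of $\Gamma_n$.

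A sequence of finite graphs converges in the sense of
Benjamini and Schramm~\cite{BS} if, for every $k$, the distribution of the
ball of radius $k$ around a uniformly random vertex converges.
P.-H.~Leemann, T.~Nagnibeda, A.~Skripchenko, and G.~Veprev~\cite{LNSV} showed
that the Rauzy graphs of a subshift of subexponential complexity converge if
and only if
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac{p(n+1)}{p(n)}=1.
\end{equation}
This leads to the problem of finding the bounds on $p$ that
imply~\eqref{eq:ratio}.

J.~Cassaigne~\cite{Cas} proved that $p(n+1)-p(n)$ is bounded if $p(n)=O(n)$.
His estimates give~\eqref{eq:ratio} when $p(n)=O(n^\alpha)$ with
$\alpha<4/3$, see the introduction of~\cite{GLMZ}. In the other direction,
B.~Greenfeld, P.-H.~Leemann, C.~G.~Moreira, and E.~Zelmanov~\cite{GLMZ}
constructed a recurrent word of complexity at most $n^{3+o(1)}$ for
which~\eqref{eq:ratio} fails. Their word contains arbitrarily long constant
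blocks, so its subshift is not minimal. These results leave open the range
between the exponents $4/3$ and $3$, and also the minimal case. The next two
theorems settle both.

\begin{theorem}
\label{th:main}
Let $p$ be the complexity of an infinite subshift, or of a one-sided infinite
word that is not eventually periodic. If
\[p(n)=O(n^3)\qquad\text{or}\qquad\sum_{n\ge 1}\frac{n}{p(n)}=\infty,\]
then $p(n+1)/p(n)\to 1$.
\end{theorem}

\begin{theorem}
\label{th:example}
Let $\varphi:\N\to(0,\infty)$ be any function tending to infinity. There is a
minimal uniquely ergodic subshift $\X\subset\{0,1\}^{\Z}$ such that
$p(n)\le n^3\varphi(n)$ for all large $n$, and
\[\limsup_{n\to\infty}\frac{p(n+1)}{p(n)}>1.\]
\end{theorem}

So the Rauzy graphs of every infinite subshift of at most cubic complexity
converge to a line, and no weaker bound $n^3\varphi(n)$ forces convergence,
see Corollary~\ref{cor:rauzy}. The corresponding threshold for growth of prime
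monomial algebras is $n^4$, see Corollary~\ref{cor:algebras}. It is essential
that our subshifts are two-sided: for general closed shift-invariant subsets
of $A^{\N}$, condition~\eqref{eq:ratio} can fail already at complexity
$O(n\log^2n)$, see~\cite{GLMZ}.

Below the threshold we also get a rate of convergence. A word is \emph{right
special} if its out-degree in the Rauzy graph is at least two. Let $\rho(n)$
be the number of right special words of length $n$.

\begin{theorem}
\label{th:rate}
There is an absolute constant $C$ such that for every infinite subshift and
every $n\ge 1$
\[\frac{\rho(n)}{p(n)}\le C\,\frac{p(3n)^{1/3}}{n}.\]
In particular, $p(n)=O(n^\alpha)$ implies $p(n+1)/p(n)=1+O(n^{\alpha/3-1})$.
\end{theorem}

The proof of Theorem~\ref{th:main} plays two estimates against each other. The
first one cuts a special word in the middle (Proposition~\ref{pr:middle}). It
shows that, under a cubic bound, $p$ can jump only at lengths where $p(n)$ is
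at most of order $n^2$. The second one cuts a special word near its left end
(Proposition~\ref{pr:end}). It shows that infinitely many lengths of this kind
prevent all sufficiently late jumps.

The first estimate charges a branching in a tree to its smaller branch. This
device is well known from the heavy path decomposition~\cite{ST}. D.~Kempa and
T.~Kociumaka~\cite{KK} combined it with counting of shifted subwords in their
work on the Burrows--Wheeler transform of finite words. The jumps in
Theorem~\ref{th:example} come from the mechanism of~\cite{GLMZ}: a window
becomes just long enough to see two distant blocks, each of which can be chosen
in many ways. We arrange the blocks differently, so as to get minimality and
an arbitrarily slow factor $\varphi$.

\section{Languages of subshifts}

\subsection{Definitions}

In this section and the next, $\X\subset A^{\Z}$ is an infinite subshift, and
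$L$ is the set of finite words that occur in it. Every word of $L$ can be
extended inside $L$ in both directions. Hence $p$ is non-decreasing, and
$p(n)\ge n+1$ by~\cite{MH}. For a word $z=z_1z_2\ldots z_n$ we write
$z[s,t]=z_s\ldots z_t$.

A word $z$ is \emph{right special} if $zc\in L$ for at least two letters $c$.
It is \emph{left special} if $cz\in L$ for at least two letters $c$. Suffixes
of right special words are right special, and prefixes of left special words
are left special. We have
\begin{equation}\label{eq:special}
\rho(n)\le p(n+1)-p(n)\le(|A|-1)\rho(n),
\end{equation}
and the same is true for the number of left special words. It follows that
\eqref{eq:ratio} is equivalent to $\rho(n)/p(n)\to 0$. It also follows that
\begin{equation}\label{eq:sum}
\sum_{i=1}^n\rho(n-i)\le p(n).
\end{equation}

\subsection{Periods}

Fix an integer $m\ge 1$. A word $u$ has \emph{period} $q\ge 1$ if
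$u_i=u_{i+q}$ whenever both letters are defined. We call a finite word
\emph{periodic} if it has a period $q\le m$. This notion depends on $m$, whose
value will always be specified. Subwords of periodic words are periodic.

We use the theorem of Fine and Wilf~\cite{FW}: a word of length at least
$q+q'-1$ with periods $q$ and $q'$ has period $\gcd(q,q')$.

\begin{lemma}
\label{lem:period}
Let $u$ be a word of length at least $2m-1$ with a period $q\le m$.
\begin{enumerate}
\item If $c$ is a letter and $uc$ does not have period $q$, then the suffix of
$uc$ of length $2m$ is not periodic.
\item There is at most one letter $c$ such that $uc$ is periodic.
\end{enumerate}
The mirror statements hold for $cu$. A word of length at least $2m$ is
periodic if all its subwords of length $2m$ are.
\end{lemma}

\begin{proof}
In (1) we may assume that $|u|=2m-1$. Suppose that $uc$ has a period
$q'\le m$. Then $u$ has period $\gcd(q,q')$, so $c=u_{2m-q'}=u_{2m-q}$. This
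means that $uc$ has period $q$, a contradiction. Statement (2) follows from
(1). So does the last assertion, by induction on the length.
\end{proof}

\begin{defi}
A non-periodic word of $L$ of length $3m$ is a \emph{left break} if it becomes
periodic when its first letter is deleted. It is a \emph{right break} if it
becomes periodic when its last letter is deleted.
\end{defi}

\begin{defi}
A set $W\subset L$ of words of equal length is \emph{separated} if no word of
$L$ contains two occurrences of members of $W$, equal or not, whose starting
positions differ by one of the numbers $1,\ldots,m$.
\end{defi}

If $W$ is separated, then so is the set of all words of $L$ of a given length
that have a member of $W$ at a given position.

\begin{lemma}
\label{lem:separated}
\begin{enumerate}
\item A separated set of words of length $k$ has at most $p(k+m)/m$ elements.
\item The following sets are separated: the set $\{w\}$, for a non-periodic
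$w\in L$ of length $3m$; the set of all left breaks; the set of all right
breaks.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For every $w\in W$ and $1\le j\le m$ choose a word of $L$ of length $k+m$
in which $w$ starts at position $j$. Since $W$ is separated, these $m|W|$
words are distinct.

(2) If $w$ occurs twice at distance $d\le m$, then $d$ is a period of $w$.
Suppose next that left breaks start at positions $i$ and $j$, where
$i<j\le i+m$. The word in positions $j,\ldots,j+2m-1$ lies in the periodic
part of the first break, so it is periodic. It is also the prefix of length
$2m$ of the second break, so it is not periodic by Lemma~\ref{lem:period}.
Right breaks are treated symmetrically.
\end{proof}

\subsection{Forests of extensions}

Let $W\subset L$ be a set of words of length $3m$, and let $h\ge 1$. The
\emph{right forest} $\FR(W,h)$ has as vertices the words $wy\in L$ with
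$w\in W$ and $|y|\le h$. The children of a vertex are obtained by appending a
letter. The roots are the elements of $W$, and all leaves have depth $h$. The
\emph{left forest} $\FL(W,h)$ is defined symmetrically, using the words
$xw\in L$. By Lemma~\ref{lem:separated},
\begin{equation}\label{eq:leaves}
\text{if $W$ is separated, each forest has at most $p(h+4m)/m$ leaves.}
\end{equation}

\begin{defi}
Consider a finite rooted forest whose leaves all have the same depth.

A vertex is \emph{$K$-fresh} if its depth is less than $K$, or if it has an
ancestor with at least two children at a distance between $1$ and $K$.

Let $\lambda(v)$ be the number of leaves below or equal to $v$. A non-root
vertex $v$ is \emph{light} if its parent has another child $v'$ with
$\lambda(v')\ge\lambda(v)$. Roots have \emph{rank} $0$. A light vertex has
\emph{rank} $i\ge 1$ if $2^{i-1}\le\lambda(v)<2^i$. Other vertices have no rank.
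\end{defi}

\begin{lemma}
\label{lem:forest}
Suppose that the forest has $t$ leaves.
\begin{enumerate}
\item For every integer $K\ge 1$ there are at most $3Kt$ vertices that are
$K$-fresh.
\item For every $i\ge 0$, a leaf lies below or is equal to at most one vertex
of rank $i$. There are at most $2^{1-i}t$ vertices of rank $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every level has at most $t$ vertices, so at most $Kt$ vertices have depth
less than $K$. For any other $K$-fresh vertex $v$, take its nearest proper
ancestor with at least two children. The vertex $v$ is determined by its
distance to this ancestor and by the child of the ancestor that leads to $v$.
The vertices with at least two children have at most $2t$ children in total.
This gives at most $2Kt$ further vertices.

(2) The case $i=0$ is clear. Let $i\ge 1$, and suppose that $v'$ is a proper
descendant of $v$, both of rank $i$. The parent of $v'$ has at least
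$2\lambda(v')\ge 2^i$ leaves below it. Then $\lambda(v)\ge 2^i$, which is
impossible. So the vertices of rank $i$ have disjoint sets of leaves, each of
size at least $2^{i-1}$.
\end{proof}

We will sum over ranks with the help of the inequality
\begin{equation}\label{eq:ranks}
\sum_{i\ge 0}\min\left(T,\,2^{1-i}M\right)\le 7\,T^{1-\gamma}M^{\gamma}
\qquad\left(T,M\ge 0,\quad\tfrac13\le\gamma\le\tfrac12\right).
\end{equation}
It follows from $\min(a,b)\le a^{1-\gamma}b^\gamma$ by summing a geometric
series.

\section{Number of special words}

\subsection{Fresh words}

\begin{defi}
Let $1\le K\le n$. A right special word $z$ of length $n$ is
\emph{$K$-fresh} if $z[k+1,n]$ is left special for some $1\le k\le K$. We
denote the number of such words by $f(n,K)$.
\end{defi}

\begin{lemma}
\label{lem:fresh}
\begin{enumerate}
\item We have $\rho(n)\le p(n)/K+f(n,K)$.
\item If a prefix of a $K$-fresh word is a vertex of a left forest, then it is
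a $K$-fresh vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{eq:sum}, there is $1\le k\le K$ with $\rho(n-k)\le p(n)/K$. A
right special word of length $n$ that is not $K$-fresh is determined by its
suffix of length $n-k$, and this suffix is right special.

(2) Let the prefix be $xw$, where $w$ is a root, and let $z[k+1,n]$ be left
special with $1\le k\le K$. If $k>|x|$, then $xw$ has depth less than $K$.
Otherwise the ancestor of $xw$ at distance $k$ is a prefix of $z[k+1,n]$. It
is therefore left special, and has at least two children.
\end{proof}

\subsection{Cutting in the middle}

\begin{proposition}
\label{pr:middle}
There is an absolute constant $C_0$ such that for $n\ge 32$, $1\le K\le n$,
and $1/3\le\gamma\le 1/2$
\[f(n,K)\le C_0\left(\frac{p(3n)}{n}\right)^{1-\gamma}
\left(\frac{Kp(n)^2}{n^2}\right)^{\gamma}+C_0\,\frac{p(n)}{n}.\]
\end{proposition}

\begin{proof}
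Put
\[m=\lfloor n/8\rfloor,\qquad h=n-4m,\qquad e=\lfloor(n-3m)/2\rfloor.\]
Then $m\ge 4$, $m\ge n/10$, $e\ge 2m$, and $e+m+2\le h$. Also $h+4m=n$,
so~\eqref{eq:leaves} bounds the number of leaves by $p(n)/m$. Denote
\[B=7\left(\frac{p(3n)}{m}\right)^{1-\gamma}
\left(\frac{3Kp(n)^2}{m^2}\right)^{\gamma}.\]
It is enough to prove that $f(n,K)\le 2B+4p(n)/m$. We divide the $K$-fresh
words $z$ into two classes according to their \emph{middle} $z[e+1,e+3m]$.

\smallskip
\emph{Words with a non-periodic middle.}
By Lemma~\ref{lem:period}, the middle contains a non-periodic subword of
length $2m$. It is contained in $m+1$ differently placed subwords of $z$ of
length $3m$. Hence $z$ has at least $m$ factorizations
\[z=xwy,\qquad\text{$w$ non-periodic},\quad |w|=3m,\quad |x|,|y|\le e+m+1<h.\]

Let us count all such factorizations with a fixed $w$. Denote by $\ell_w$ and
$r_w$ the numbers of leaves of $\FL(\{w\},h)$ and $\FR(\{w\},h)$. Denote by
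$t_w$ the number of words $x'wy'\in L$ with $|x'|=|y'|=h$.

Given a factorization $z=xwy$, take two letters $c\ne c'$ with $zc,zc'\in L$.
Then $wyc$ and $wyc'$ are children of $wy$ in the right forest. Name the
letters so that $wyc$ is light, and give the factorization the rank of $wyc$.
We bound the number of factorizations of rank $i$ in two ways.

First, a factorization is determined by the vertices $xw$ and $wyc$, and $xw$
is $K$-fresh. By Lemma~\ref{lem:forest}, this gives the bound
$3K\ell_w\cdot 2^{1-i}r_w$.

Second, extend $xwyc$ to a word $x'wy'\in L$ with $|x'|=|y'|=h$. The vertex
$wyc$ is the only vertex of rank $i$ on the path from the root to the leaf
$wy'$. So $x'wy'$ and $i$ determine $|y|$. They also determine
$|x|=n-3m-|y|$, and hence the factorization. This gives the bound $t_w$.

By~\eqref{eq:ranks}, there are at most $7t_w^{1-\gamma}(3K\ell_wr_w)^\gamma$
factorizations with the given $w$. We have
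\[\ell_w\le\frac{p(n)}m,\qquad\sum_wr_w\le p(n),\qquad\sum_wt_w\le p(3n).\]
By H\"older's inequality, the total number of factorizations is at most
\[7\left(\frac{3Kp(n)}{m}\right)^{\gamma}p(3n)^{1-\gamma}p(n)^{\gamma}=mB.\]
So the first class contains at most $B$ words.

\smallskip
\emph{Words with a periodic middle.}
Let $\FL$ be the left forest of depth $h$ over the set of all left breaks. Let
$\FR$ be the right forest of depth $h$ over the set of all right breaks. Each
has at most $p(n)/m$ leaves.

For a word $z$ of the second class, let $z[s,t]$ be a maximal periodic subword
containing the middle. We choose a letter $c$ with $zc\in L$ so that
\[v(z)=(zc)[t-3m+2,\,n+1]\]
is a vertex of $\FR$ that has a rank. There are two cases.
\begin{itemize}
\item Let $t=n$. Since $z$ is right special, Lemma~\ref{lem:period} lets us
choose $c$ so that $z[s,n]c$ is not periodic. Then $v(z)$ is a right break,
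that is, a root.
\item Let $t<n$. Then $z[t-3m+2,t+1]$ is a right break, and $z[t-3m+2,n]$ is a
vertex of $\FR$ of depth $n-t-1\le e<h$. As above, we can choose $c$ with
$zc\in L$ so that $v(z)$ is light.
\end{itemize}
In both cases $v(z)$ determines $t$ and $z[t-3m+2,n]$.

Suppose that $s=1$. A periodic word of length $3m-1$ has at most one periodic
extension to the left of any given length. So $v(z)$ determines $z$. By
Lemma~\ref{lem:forest}, there are at most $4p(n)/m$ such words.

Suppose now that $s>1$. Then $z[s-1,s+3m-2]$ is a left break, and
\[u(z)=z[1,\,s+3m-2]\]
is a $K$-fresh vertex of $\FL$. We again bound in two ways the number of words
$z$ for which $v(z)$ has rank $i$.

First, $u(z)$ and $v(z)$ determine $s$ and $t$. They determine $z[s,t]$ by
uniqueness of periodic extension, and so they determine $z$. This gives the
bound $2^{1-i}\cdot 3K\,p(n)^2/m^2$.

Second, extend $zc$ to a word $Z\in L$ of length $2h+n+1$ in which the left
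break $z[s-1,s+3m-2]$ starts at position $h+1$. The longest periodic subword
of $Z$ starting at position $h+2$ is $z[s,t]$. The right break at its end
finishes at position $h+t-s+3\le h+n+1$. So this break and the next $h$
letters of $Z$ form a leaf of $\FR$. The leaf is determined by $Z$, and $v(z)$
is the only vertex of rank $i$ on the path to it. Hence $Z$ and $i$ determine
the position of $c$, and therefore $z$. The possible words $Z$ form a
separated set, and $2h+n+1+m\le 3n$. By Lemma~\ref{lem:separated}, this gives
the bound $p(3n)/m$.

By~\eqref{eq:ranks}, there are at most $B$ words with $s>1$.
\end{proof}

\subsection{Cutting near the left end}

\begin{proposition}
\label{pr:end}
Let $1\le m\le i<2m$, $n\ge 5m$, and $1\le K\le n$. Then
\[f(n,K)\le\frac{4K\,p(6m)}{m}\,\rho(n-i).\]
\end{proposition}

\begin{proof}
The suffix of length $n-i$ of a $K$-fresh word is right special. Fix such a
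suffix $z'$, and let $w$ be its prefix of length $3m$. We count the $K$-fresh
words $z=xz'$ with $|x|=i$.

If $w$ is not periodic, then the words $xw$ are distinct vertices on one level
of $\FL(\{w\},2m)$. By~\eqref{eq:leaves}, there are at most $p(6m)/m$ of them.

If $w$ is periodic, let $s$ be the smallest index such that $z[s,i+3m]$ is
periodic. By Lemma~\ref{lem:period}, at most one word $z$ has $s=1$. For
$s>1$, the word $z[1,s+3m-2]$ is a $K$-fresh vertex of the left forest of
depth $2m$ over the set of all left breaks. This vertex is longer than $x$, so
it determines $z$. Altogether there are at most $1+3Kp(6m)/m$ words $z$.

Since $p(6m)\ge m$, both counts are at most $4Kp(6m)/m$.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Consider first a subshift. By Lemma~\ref{lem:fresh}, it is enough to show that
$f(n,K)/p(n)\to 0$ for every fixed $K$.

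Suppose that $\sum n/p(n)=\infty$. Let $\sigma(n)$ be the sum of $m^2/p(6m)$
over all powers of two $m$ with $5m\le n$. Since $p$ is non-decreasing,
\[\sum_{6m\le k<12m}\frac{k}{p(k)}\le\frac{72m^2}{p(6m)},\]
and so $\sigma(n)\to\infty$. The intervals $[m,2m)$ are disjoint for different
powers of two. Hence \eqref{eq:sum} and Proposition~\ref{pr:end} give
\[p(n)\ge\sum_m\sum_{m\le i<2m}\rho(n-i)\ge\frac{f(n,K)\,\sigma(n)}{4K}.\]
Thus $f(n,K)/p(n)\le 4K/\sigma(n)\to 0$.

Suppose now that $p(n)=O(n^3)$. We have
\[\sum_{n/2<k\le n}\frac{k}{p(k)}\ge\frac{n^2}{4p(n)}.\]
So if $n^2/p(n)$ does not tend to zero, then the series diverges, and the
previous case applies. If $n^2/p(n)\to 0$, then Proposition~\ref{pr:middle}
with $\gamma=1/3$ gives
\[\frac{f(n,K)}{p(n)}=O\left(\left(\frac{Kn^2}{p(n)}\right)^{1/3}+\frac1n\right)
\longrightarrow 0.\]

Finally, let $w$ be a one-sided word that is not eventually periodic, and let
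$p_w$ be its complexity. Take a new letter $\#$, and consider the orbit
closure of the two-sided word $\ldots\#\#\#w$. It has complexity
$p(n)=p_w(n)+n\le 2p_w(n)$. Each of the two hypotheses passes from $p_w$ to
$p$. The conclusion passes back, since $p_w(n+1)-p_w(n)\le p(n+1)-p(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Put $\theta=p(3n)^{1/3}/n$, so that $\theta\ge 1/n$. Since $\rho(n)\le p(n)$,
we may assume that $n\ge 32$ and $\theta\le 1$. Take $K=\lceil1/\theta\rceil$.
Then $K\le n$ and $K\le 2/\theta$. Lemma~\ref{lem:fresh} and
Proposition~\ref{pr:middle} with $\gamma=1/2$ give
\[\frac{\rho(n)}{p(n)}\le\frac1K+C_0K^{1/2}\theta^{3/2}+\frac{C_0}{n}
\le(1+3C_0)\,\theta.\]
The last assertion of the theorem follows from~\eqref{eq:special}.
\end{proof}

\section{A minimal subshift with jumps}

Here we prove Theorem~\ref{th:example}. Logarithms are taken in base two. The
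constants in the symbols $O(\cdot)$ do not depend on $k$, $m$, or $n$.

\subsection{Parameters}

Let
\[E=\{2^i\;:\;i\ge 0\}\cup\{3\cdot 2^i\;:\;i\ge 0\}=\{1,2,3,4,6,8,12,\ldots\}.\]
We need two elementary properties of this set.
\begin{enumerate}
\item[(E1)] Distinct $d,d'\in E$ satisfy $|d-d'|\ge\max(d,d')/4$, and
$|E\cap[1,t]|\le 2\log t+2$. Consequently, any $t$ consecutive integers
include at most $2\log t+6$ elements of $E$.
\item[(E2)] Let $q\ge 32$ be a power of two. Then $E$ meets at most
$2\log q+2$ residue classes modulo $q$. No element of $E\cup(-E)$ is congruent
modulo $q$ to a number strictly between $q/4$ and $3q/8$.
\end{enumerate}
To check (E2), note that the residue of an element of $E$ is either at most
$q/4$, or equal to one of $3q/8$, $q/2$, $3q/4$.

Put $N_0=0$, $q_0=1$, and $D_0=\emptyset$. For $k\ge 1$ choose a power of two
$h_k\ge 2$ with $h_k>8N_{k-1}$, and define
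\[D_k=D_{k-1}\cup\bigl(E\cap(8N_{k-1},h_k]\bigr),\qquad g_k=2^{|D_k|},\]
\[N_k=2^{-k}g_k,\qquad q_k=64N_kg_k^2=64\cdot 4^kN_k^3.\]
Doubling $h_k$ multiplies $N_k$ by four. So we can take $h_k$ large enough that
\begin{enumerate}
\item[(P1)] $N_k\ge\max(4h_k,\,2^k,\,q_{k-1})$;
\item[(P2)] $\varphi(t)\ge 5^k$ for all $t\ge N_k/2$;
\item[(P3)] $\varepsilon_k:=\bigl(2\log(N_k/2)+6\bigr)/(N_k/2)<q_{k-1}^{-2}$.
\end{enumerate}
The numbers $N_k$ and $q_k$ are powers of two, so $q_{k-1}\mid N_k\mid q_k$.
Also $q_k\le 64N_k^5$.

Let $D=\bigcup_kD_k$, and put $g(t)=2^{|D\cap[1,t]|}$ for $t\ge 0$. Then
$1\in D$. We have $g(t)\le 4t^2$ for $t\ge 1$, and $g(t)=g_k$ for
$h_k\le t\le 8N_k$.

\begin{lemma}
\label{lem:summable}
The series $\sum_{t\ge 0}1/g(t)$ converges.
\end{lemma}

\begin{proof}
Let $k\ge 1$, and put $b=8N_k$. The terms with $h_k<t\le b$ contribute at most
$b/g_k$. For $b\le t\le h_{k+1}$ we have $g(t)\ge g_k(t/b)^2/4$, since each
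doubling of $t$ adds two elements of $D$. These terms contribute at most
$8b/g_k$. It remains to note that $b/g_k=8\cdot 2^{-k}$.
\end{proof}

\subsection{The subshift}

Enumerate the $g_k^2$ pairs $(U,V)$ of subsets of $D_k$ by the integers
$0\le t<g_k^2$. For the pair with number $t$, and for every integer
\[o\equiv 9q_k/32+4N_kt\pmod{q_k},\]
we call the set
\[(o+U)\cup(o+N_k-V)\subset(o,\,o+N_k)\]
a \emph{block of level $k$} with origin $o$. Its parts $o+U$ and $o+N_k-V$ are
\emph{clusters of level $k$}, with \emph{centers} $o$ and $o+N_k$. Both centers
are multiples of $N_k$, and hence of $q_j$ for all $j<k$.

Let $S_k$ be the union of all blocks of level $k$. It is $q_k$-periodic, and
it is contained in
\[Z_k=[9q_k/32,\,11q_k/32]+q_k\Z.\]
Let $y_k$ be the characteristic function of $S_1\cup\cdots\cup S_k$, with
$y_0=0$. It has period $q_k$. Let $x$ be the characteristic function of
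$\bigcup_kS_k$, and let $\X\subset\{0,1\}^{\Z}$ be the closure of the orbit of
$x$. The language of $\X$ is the set of subwords of $x$.

If $c$ is a center of level $k$ and $j<k$, then (E2) shows that
\begin{equation}\label{eq:apart}
\text{every point of $c\pm E$ is at distance at least $q_j/32$ from $Z_j$.}
\end{equation}
Two clusters of level $k$ are at distance at least $N_k-2h_k\ge N_k/2$ from
each other. Since $q_j/32\ge N_j$, we conclude the following.
\begin{equation}\label{eq:one}
\parbox{0.8\textwidth}{An interval of at most $N_{k+1}/2$ integers meets at
most one cluster of level greater than $k$.}
\end{equation}

\begin{lemma}
\label{lem:ergodic}
The subshift $\X$ is minimal and uniquely ergodic.
\end{lemma}

\begin{proof}
By the standard criterion~\cite{Ox}, it is enough to show that every subword
$u$ of $x$ has a positive frequency, uniformly over long intervals.

By~\eqref{eq:one} and (E1), the sequences $x$ and $y_k$ differ in a proportion
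at most $\varepsilon_{k+1}$ of the positions of any interval of length
$N_{k+1}/2$. So the frequency of $u$ in a long interval of $x$ differs from
its frequency in the periodic sequence $y_k$ by at most
$|u|\varepsilon_{k+1}+o(1)$, uniformly in the position of the interval. Since
$\varepsilon_k\to 0$, the uniform frequency of $u$ in $x$ exists.

The set $S_i$ does not meet $(-q_i/4,q_i/4)$, so $u$ occurs in $y_k$ for all
large $k$. Take such a $k$ with $q_k\ge|u|$. Then the frequency of $u$ in $x$
is at least $1/q_k-q_k\varepsilon_{k+1}$, which is positive by (P3).
\end{proof}

\subsection{Complexity}

\begin{lemma}
\label{lem:high}
Let $k\ge 1$ and $N_k/2\le m\le N_{k+1}/2$. The intervals of length $m$ that
meet a cluster of level greater than $k$ carry $O(m\,g(5m)+m^2)$ different
subwords of $x$.
\end{lemma}

\begin{proof}
Let $I$ be such an interval. By~\eqref{eq:one}, the cluster is unique. Its
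center $c$ is a multiple of $q_k$. On $I$, the sequence $x$ is obtained from
$y_k$ by adding the points of the cluster.

Suppose that $I$ contains a point of the cluster at distance more than $4m$
from $c$. By (E1), it contains no other point of the cluster. The subword is
then determined by the position of this point in $I$ and by its residue modulo
$q_k$. By (E2), this gives $O(m\log q_k)=O(m^2)$ words.

Otherwise $I\subset[c-5m,c+5m]$. The subword is determined by the position of
$I$ relative to $c$, by the side of $c$ on which the cluster lies, and by a
subset of $D\cap[1,5m]$. This gives $O(m\,g(5m))$ words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
Let $N_k/2\le m\le N_{k+1}/2$. The subwords of $x$ of length $m$ that are not
counted in Lemma~\ref{lem:high} are subwords of $y_k$. There are at most
$q_k=O(4^km^3)$ of them. Since $g(5m)=O(m^2)$, we get $p(m)=O(4^km^3)$. By
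(P2), we have $p(m)\le m^3\varphi(m)$ for all large $m$.

Now take $n=N_k-2$. Let us show that
\begin{equation}\label{eq:critical}
p(n)=O(g_k^2).
\end{equation}
We have $g(5n)=g_k$ and $n\le g_k$. So Lemma~\ref{lem:high} accounts for
$O(g_k^2)$ words. The intervals that meet no cluster of level $k$ or greater
carry at most $q_{k-1}\le g_k$ words.

Each remaining interval of length $n$ meets exactly one block of level $k$ and
no block of greater level. Let $o$ be the origin of this block, and let
$(U,V)$ be its pair. Write the interval as $[o+j+1,\,o+j+n]$, where $|j|<N_k$.
Since $q_{k-1}\mid o$, the subword is determined by $j$ and by the parts of
the two clusters that lie in the interval. If $j\ge 0$, then it does not
depend on $U\cap[1,j]$. If $j<0$, then it does not depend on $V\cap[1,|j|]$.
So for a given $j$ there are at most $g_k^2/g(|j|)$ subwords. Summing over $j$
and using Lemma~\ref{lem:summable}, we get~\eqref{eq:critical}.

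Finally, consider the words $x[o+1,\,o+N_k-2]$, where $o$ runs through the
origins of the blocks of level $k$. They have length $n$.
By~\eqref{eq:apart}, no block of greater level meets $[o,o+N_k]$. Also
by~\eqref{eq:apart}, the sequence $y_{k-1}$ vanishes on $o+D_k$ and on
$o+N_k-D_k$. So such a word depends only on the pair $(U,V\setminus\{1\})$,
and different pairs give different words. The letter that follows it is $1$ if
$1\in V$, and $0$ otherwise. Hence we have found $g_k^2/2$ right special words
of length $n$.

By~\eqref{eq:special} and~\eqref{eq:critical}, the quotient
$(p(n+1)-p(n))/p(n)$ is bounded away from zero along the sequence $n=N_k-2$.
Together with Lemma~\ref{lem:ergodic}, this proves the theorem.
\end{proof}

\section{Applications}

\subsection{Rauzy graphs}

The next statement follows from Theorems~\ref{th:main} and~\ref{th:example}
and the criterion of~\cite{LNSV}. We include the short argument.

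\begin{corollary}
\label{cor:rauzy}
The Rauzy graphs of an infinite subshift of complexity $O(n^3)$ converge, in
the sense of Benjamini and Schramm, to the bi-infinite directed path. For
every $\varphi\to\infty$ there is a minimal uniquely ergodic subshift of
complexity $O(n^3\varphi(n))$ whose Rauzy graphs have no limit.
\end{corollary}

\begin{proof}
A vertex of $\Gamma_n$ that is neither left nor right special has one incoming
and one outgoing arrow. In the cubic case, the special vertices form a
vanishing proportion of all vertices, by Theorem~\ref{th:main}
and~\eqref{eq:special}. Fix $k$. The degrees are bounded, so the vertices
within distance $k$ of a special vertex also form a vanishing proportion. The
ball of radius $k$ around any other vertex is a directed path, unless that
vertex lies on a directed cycle of length at most $2k+1$. In the latter case
the vertex is a word with a period at most $2k+1$. The number of such words is
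bounded independently of $n$, while $p(n)\to\infty$. This proves the first
statement.

For the second one we may assume that $\varphi(n)\le n$. Take the subshift
from Theorem~\ref{th:example}. Its complexity is polynomially bounded, so
$\liminf p(n+1)/p(n)=1$. Hence the average degree of $\Gamma_n$ has no limit.
Since the degrees are bounded, the graphs $\Gamma_n$ do not converge.
\end{proof}

\subsection{Monomial algebras}

A \emph{monomial algebra} $R=\bigoplus_{n\ge 0}R_n$ is a quotient of a
finitely generated free associative algebra over a field by an ideal generated
by words. It is graded by length. Its \emph{growth} is the function
$\sum_{i\le n}\dim R_i$.

\begin{corollary}
\label{cor:algebras}
If $R$ is an infinite-dimensional prime monomial algebra of growth $O(n^4)$,
then $\dim R_{n+1}/\dim R_n\to 1$. For every $\varphi\to\infty$ this
conclusion fails for some prime monomial algebra of growth
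$O(n^4\varphi(n))$.
\end{corollary}

\begin{proof}
The algebra $R$ is prime if and only if for any non-zero words $u,v$ there is
a word $w$ with $uwv\ne 0$. In that case all non-zero words extend in both
directions. So they form the language of a subshift, and $p(n)=\dim R_n$. We
have $np(n)\le\sum_{i\le 2n}p(i)=O(n^4)$. If the subshift is infinite,
Theorem~\ref{th:main} applies. If it is finite, then $p$ is eventually
constant.

Conversely, the language of a minimal subshift defines a prime monomial
algebra of growth at most $(n+1)p(n)$. So the second statement follows from
Theorem~\ref{th:example}.
\end{proof}

\end{document}
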